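\documentclass{article}
\usepackage{amsmath}
\newtheorem{THM}{THEOREM}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem{COR}[THM]{Corollary}
\def\Proof{\noindent {\bf Proof. }}
\def\PP{{\cal P}}

\title{Orthogonal Colourings of Optimal Path Partitions of Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berge conjectured that every $k$-optimal path partition of a digraph admits an orthogonal partial $k$-colouring. We do not settle the conjecture in full. We prove it whenever no directed circuit uses an edge joining two different paths of the partition that have at least $k+2$ nodes each. In particular, it holds if there is at most one such path, and hence for every digraph on at most $2k+3$ nodes. The proof combines feasible potentials with Brouwer's theorem. We also prove the conjecture when no walk between paths of at least $k$ nodes visits a shorter path, and we obtain a new case of the dual conjecture of Aharoni, Hartman and Hoffman.
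\end{abstract}

\section{Introduction}

The theorem of Greene and Kleitman \cite{GK} compares the chain partitions of a partially ordered set with the unions of $k$ antichains. Berge \cite{Berge} proposed an extension to arbitrary digraphs. Let $D=(V,A)$ be a digraph and $k\geq 1$ an integer. The {\bf norm} of a partition $\PP$ of $V$ into directed paths is $\sum_{P\in\PP}\min\{|P|,k\}$, where $|P|$ is the number of nodes of $P$. A partition of minimum norm is {\bf $k$-optimal}. A {\bf partial $k$-colouring} is a family of $k$ disjoint stable sets. It is {\bf orthogonal} to $\PP$ if every $P\in\PP$ meets exactly $\min\{|P|,k\}$ of these sets.

\medskip\noindent{\bf Conjecture} (Berge, 1982). {\em Every $k$-optimal path partition admits an orthogonal partial $k$-colouring.}\medskip

The case $k=1$ is the theorem of Gallai and Milgram \cite{GM}, and the case $k=2$ is due to Berger and Hartman \cite{BH2}. Let $\lambda$ be the number of nodes in a longest path. Berger and Hartman \cite{BH} also settled $k=\lambda-1$, and Herskovics \cite{Hers} reached $k\geq\lambda-3$. Seb{\H o} \cite{Sebo} treated strongly connected digraphs with $k\geq\lambda-\sqrt\lambda$. The conjecture is known for acyclic digraphs \cite{AHH,Cameron}, for bipartite digraphs, and for digraphs with a Hamiltonian path. It is also known when all members of the partition have at most $k$ nodes, or all have at least $k$ nodes; see the survey \cite{Survey}. Recently de Paula Silva, Nunes da Silva and Lee \cite{PNL} proved a relaxation of the weaker inequality conjectured by Linial \cite{Linial}, with acyclic sets in place of stable sets.

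Our use of potentials resembles the method that Erd{\H o}s, Frank and Kun \cite{EFK} used for sink-stable sets. They turn a condition on circuits into a feasible potential and read off stable sets from its levels. Directed circuits are handled by a transversal that meets suitable circuits exactly once. For path partitions, potentials of this kind come from the network flow approach of Frank \cite{Frank}, which also underlies \cite{BH}. Such a potential is guaranteed only for an acyclic set of edges, and it may decrease along a path of the partition. For this reason it need not separate the ends of the omitted edges. The new step is to let the acyclic set depend on the potential, and to match the two by a fixed point argument.

Call a member of $\PP$ {\bf short} if it has fewer than $k$ nodes, {\bf full} if it has at least $k$ nodes, and {\bf long} if it has at least $k+2$ nodes. Every long path is thus full. Theorem \ref{main} will imply Berge's conjecture whenever no directed circuit uses an edge between two different long paths. This contains the acyclic case, the Hamiltonian path case and the case $k\geq\lambda-1$. It also covers every partition with a single long path and every digraph with $|V|\leq 2k+3$, with no restriction on $\lambda-k$. To our knowledge these cases were open. Theorem \ref{second} gives a second sufficient condition, which extends the case where all paths are full. The last section deals with the dual conjecture.

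These results fall short of the whole conjecture. The remark closing Section 3 identifies the step that fails in general.

We end the introduction with some terminology. Digraphs are finite and loopless, paths are directed, and a directed circuit is called a {\bf di-circuit}. An edge is {\bf cyclic} if it lies in a di-circuit. A set of edges is {\bf acyclic} if it includes no di-circuit. In Sections 2--4, $\PP$ is a fixed $k$-optimal partition and $A_\PP$ is the set of edges of its paths. A set $H\subseteq A$ is {\bf admissible} if it is acyclic and includes $A_\PP$.

\section{Potentials and intervals}

\begin{LEMMA}[Gallai, \cite{Gallai}]\label{gallai}
Let $c$ be an integer cost function on the edges of a digraph. If no di-circuit has negative cost, then there is an integer function $\pi$ on the nodes such that $\pi(q)-\pi(p)\leq c(pq)$ for every edge $pq$. $\bullet$
\end{LEMMA}

By a {\bf potential} we mean a pair $x=(a,b)$ of real functions on $V$ with the following properties.

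\medskip
(P1) $a(v)\geq 0$, $b(v)\leq k$ and $b(v)\leq a(v)+1$ for every node $v$.

(P2) $b(v)=a(v)+1$ for every node $v$ of a short path.

(P3) If $v_1\dots v_p$ is a full path, then $a(v_1)=0$, $b(v_p)=k$, and $b(v_i)=a(v_{i+1})$ for $i<p$.
\medskip

\noindent For $H\subseteq A$, let $Q(H)$ be the set of potentials satisfying $b(u)\leq a(v)$ for every $uv\in H$. All values of a potential lie in $[0,k]$, so $Q(H)$ is compact and convex. It is also closed under taking componentwise minima.

The next lemma is the usual flow argument for acyclic digraphs. It is the only place where the optimality of $\PP$ is used.

\begin{LEMMA}\label{exist}
If $H$ is admissible, then $Q(H)$ contains an integer point.
\end{LEMMA}

\Proof Form a network with a node $\varrho$ and two nodes $v',v''$ for each $v\in V$. Its edges are
\begin{itemize}
\item $v'v''$, of capacity 1 and cost $-1$;
\item $\varrho v'$, of cost 0, and $v''\varrho$, of cost $k$;
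\item $u''v'$ for $uv\in H$, of cost 0.
\end{itemize}
The edges of the last two items have infinite capacity. Since $H$ is acyclic, an integer circulation corresponds to a family $\cal R$ of disjoint paths in $H$, and its cost is $k|{\cal R}|-|V({\cal R})|$. Adding the uncovered nodes as one-node paths gives a path partition whose norm is at most this cost plus $|V|$. When $\cal R$ consists of the full paths of $\PP$, the cost plus $|V|$ equals the norm of $\PP$. Hence this circulation has minimum cost, and its residual network has no negative di-circuit.

Apply Lemma \ref{gallai} to the residual network, normalize so that $\pi(\varrho)=0$, and put $a(v):=-\pi(v')$ and $b(v):=-\pi(v'')$. The edges of infinite capacity give $a(v)\geq 0$, $b(v)\leq k$, and $b(u)\leq a(v)$ for $uv\in H$. Those carrying flow give equalities, which is (P3). The edge $v'v''$ gives $b(v)\leq a(v)+1$ on full paths and $b(v)\geq a(v)+1$ on short paths. Finally, lower $b(v)$ to $a(v)+1$ on the short paths. This violates no other inequality. $\bullet$

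\medskip
A potential assigns to each node $v$ a possibly empty half-open interval
\[ I(v)=[\,l(v),r(v)\,). \]
On a short path, let $l(v):=a(v)$ and $r(v):=b(v)$. On a full path $v_1\dots v_p$, write $x_0:=0$ and $x_i:=b(v_i)$, and let
\[ m_i:=\min\{x_h: i\leq h\leq p\},\qquad l(v_i):=m_{i-1},\qquad r(v_i):=m_i. \]
Both $l$ and $r$ depend continuously on the potential.

\begin{CLAIM}\label{int}
The intervals have the following properties.

{\em (A)} $r(v)\leq b(v)$, and $l(v)=a(v)$ whenever $I(v)\neq\emptyset$. In particular, $I(v)$ has length at most 1.

{\em (B)} The intervals of a full path partition $[0,k)$ in the order of the path. If $w$ comes after $v$ on this path, then $r(v)\leq l(w)$ and $r(v)\leq b(w)$.

{\em (C)} If $v$ is not on a long path, then $l(v)=a(v)\leq b(v)=r(v)$.
\end{CLAIM}

\Proof There is nothing to prove for short paths. On a full path we have $0=m_0\leq m_1\leq\dots\leq m_p=k$, and (B) follows from the definitions. If $m_{i-1}<m_i$, then $m_{i-1}=x_{i-1}=a(v_i)$, which gives (A).

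Suppose that $p\leq k+1$. The $p$ differences $x_i-x_{i-1}$ are at most 1 and sum to $k$, so each is at least $k-(p-1)\geq 0$. Hence $m_i=x_i$ for every $i$, which gives (C). $\bullet$

\begin{LEMMA}\label{colour}
Let $x\in Q(A_\PP)$. If $I(u)\cap I(v)=\emptyset$ for every edge $uv$ joining two different members of $\PP$, then $\PP$ admits an orthogonal partial $k$-colouring.
\end{LEMMA}

\Proof Let $S_i:=\{v:i\in I(v)\}$ for $i=0,\dots,k-1$. These sets are disjoint by (A). The intervals on any one member of $\PP$ are pairwise disjoint: use (B) for full paths, and the inequalities $b(u)\leq a(v)$ along the path for short ones. Thus each $S_i$ is stable.

By (B), a full path meets every $S_i$. The interval of a node on a short path has length 1 and lies in $[0,k)$. Therefore all nodes of a short path are coloured, and their colours are distinct. $\bullet$

\section{Partitions without pivots}

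Let $v$ be a node of a long path $P$. We call $v$ a {\bf pivot} if some di-circuit has consecutive edges $uv$ and $vw$ such that $u$ is not on $P$ and $w$ is on a long path other than $P$.

\begin{THM}\label{main}
A $k$-optimal path partition without pivots admits an orthogonal partial $k$-colouring.
\end{THM}

\Proof Let $L$ be the set of nodes of the long paths and let $W:=V-L$. Among the edges induced by $W$, choose a maximal acyclic set $K_0$ that includes the edges of $A_\PP$ in $W$. By maximality, each remaining edge induced by $W$ forms a di-circuit with edges of $K_0$. Put
\[ K:=A_\PP\cup K_0\cup\{uv\in A: u\in L,\ v\in W\}. \]
No edge of $K$ goes from $W$ to $L$, and the edges of $K$ inside $L$ are those of the long paths. Hence $K$ is admissible, and $Q:=Q(K)$ is non-empty by Lemma \ref{exist}.

Let $F$ be the set of edges that enter a long path from another member of $\PP$. Note that $F\cap K=\emptyset$.

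For $x\in Q$, property (C) and the inequalities defining $Q$ yield
\begin{equation}\label{chain}
b(y)\leq a(z)\quad\hbox{if $z\in W$, $y\neq z$, and $K$ includes a path from $y$ to $z$ with all inner nodes in $W$.}
\end{equation}

\begin{CLAIM}\label{rest}
Let $x\in Q$, and let $uv\notin F$ be an edge joining two different members of $\PP$. Then $I(u)\cap I(v)=\emptyset$.
\end{CLAIM}

\Proof The head $v$ lies in $W$. If $uv\in K$, then $r(u)\leq b(u)\leq a(v)=l(v)$. Otherwise $u\in W$ as well, and $K_0$ includes a path from $v$ to $u$. Then $r(v)=b(v)\leq a(u)=l(u)$ by (\ref{chain}). $\bullet$

\medskip
It remains to separate the ends of the edges in $F$. For $x\in Q$, let
\[ B(x):=\{uv\in F: I(u)\cap I(v)\neq\emptyset\}. \]

\begin{CLAIM}\label{acyc}
For every $x\in Q$, the set $K\cup B(x)$ is admissible.
\end{CLAIM}

\Proof Suppose that it includes a di-circuit $C$. As $K$ is acyclic, $C$ has at least one edge in $B(x)$. Let these edges be $u_1v_1,\dots,u_qv_q$ in their order along $C$, with indices taken modulo $q$. Since the intervals of $u_i$ and $v_i$ meet,
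\begin{equation}\label{one}
l(u_i)<r(v_i).
\end{equation}
We show that
\begin{equation}\label{two}
r(v_i)\leq l(u_{i+1}).
\end{equation}
Let $P$ be the long path containing $v_i$. The part of $C$ from $v_i$ to $u_{i+1}$ uses only edges of $K$. It therefore follows $P$, and if it leaves $P$, then it enters $W$ and stays there.

\medskip\noindent{\bf Case 1} \ $u_{i+1}\in W$. Let $w$ be the last node of $P$ on this part of $C$, possibly $w=v_i$. By Claim \ref{int} and (\ref{chain}),
\[ r(v_i)\leq b(w)\leq a(u_{i+1})=l(u_{i+1}). \]

\noindent{\bf Case 2} \ $u_{i+1}$ is on $P$. If $u_{i+1}=v_i$, then $u_iv_i$ and $v_iv_{i+1}$ are consecutive edges of $C$. Both belong to $F$, so $u_i$ is not on $P$ and $v_{i+1}$ is on another long path. Then $v_i$ is a pivot, contrary to the hypothesis. Hence $u_{i+1}$ comes after $v_i$ on $P$, and (\ref{two}) follows from (B).

\medskip
By (\ref{one}) and (\ref{two}), $l(u_i)<l(u_{i+1})$ for every $i$. This is impossible around a circuit. $\bullet$

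\medskip
For $e=uv\in F$, let $\omega_e(x)$ be the length of $I(u)\cap I(v)$, and let
\[ g_e(x):=b(u)-a(v). \]
The function $\omega_e$ is continuous and non-negative on $Q$, and $g_e$ is linear. Since the intervals are half-open, $\omega_e(x)>0$ holds exactly when $e\in B(x)$. In that case (A) gives $a(v)=l(v)<r(u)\leq b(u)$, so
\begin{equation}\label{pos}
g_e(x)>0\quad\hbox{for every }e\in B(x).
\end{equation}

We now use the standard fixed point argument for variational inequalities \cite{HS}. Let
\[ G(x):=\sum_{e\in F}\omega_e(x)\nabla g_e, \]
and map $x\in Q$ to the point of $Q$ nearest to $x-G(x)$. This is a continuous map of a non-empty compact convex set into itself. By Brouwer's theorem it has a fixed point $x^*$. The characterization of the nearest point gives $G(x^*)\cdot(z-x^*)\geq 0$ for every $z\in Q$, that is,
\begin{equation}\label{var}
\sum_{e\in B(x^*)}\omega_e(x^*)\,g_e(x^*)\ \leq\ \sum_{e\in B(x^*)}\omega_e(x^*)\,g_e(z).
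\end{equation}

By Claim \ref{acyc} and Lemma \ref{exist}, we may choose $z$ in $Q(K\cup B(x^*))$, which is a subset of $Q$. Then $g_e(z)\leq 0$ for every $e\in B(x^*)$, so the right-hand side of (\ref{var}) is at most zero. By (\ref{pos}), every term on the left-hand side is positive. Consequently $B(x^*)=\emptyset$. Claim \ref{rest} and Lemma \ref{colour}, applied to $x^*$, complete the proof. $\bullet$ $\bullet$

\begin{COR}\label{cases}
A $k$-optimal partition admits an orthogonal partial $k$-colouring if no cyclic edge joins two different long paths. In particular, this holds if each strong component meets at most one long path.
\end{COR}

\Proof The edge $vw$ in the definition of a pivot is cyclic and joins two different long paths. $\bullet$

\begin{COR}
Berge's conjecture holds for every digraph that has no two disjoint paths of $k+2$ nodes. In particular, it holds whenever $k\geq(|V|-3)/2$. $\bullet$
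\end{COR}

The theorem also has a consequence for all digraphs.

\begin{COR}\label{all}
For every $k$-optimal partition $\PP$ of an arbitrary digraph, there are $k$ disjoint sets of nodes such that each $P\in\PP$ meets exactly $\min\{|P|,k\}$ of them, and every edge induced by one of the sets is a cyclic edge between two different long paths.
\end{COR}

\Proof Delete the cyclic edges between different long paths. The partition remains $k$-optimal, and Corollary \ref{cases} applies. $\bullet$

\medskip
{\bf Remark} \ The absence of pivots was used only in Case 2 of Claim \ref{acyc}, and it is needed there. Suppose that three nodes of three different long paths form a di-circuit, and that a potential $x$ gives them the same non-empty interval. Then $B(x)$ includes this di-circuit, and Lemma \ref{exist} cannot be applied. We have not overcome this obstacle in general. The next section removes it under a different hypothesis.

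\section{Partitions without detours}

A {\bf detour node} is a node of a short path that can be reached from a full path and from which a full path can be reached. The proof below treats the colours from the highest downwards, as in the known case where all paths are full \cite{AHH}. Within one colour it follows the idea of Gallai and Milgram.

\begin{THM}\label{second}
A $k$-optimal path partition without detour nodes admits an orthogonal partial $k$-colouring.
\end{THM}

\Proof Let $U$ be the set of nodes of the full paths. Let $Y$ be the set of nodes outside $U$ from which $U$ is reachable, and let $Z:=V-U-Y$. No edge leaves $Z$. Since there is no detour node, no edge enters $Y$. In particular, no di-circuit meets both $U$ and $V-U$.

Among the edges induced by $V-U$, choose a maximal acyclic set $K_0$ that includes the edges of the short paths. Let $H_1$ consist of $A_\PP$, $K_0$, and all edges between $U$ and $V-U$. Then $H_1$ is admissible.

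For an admissible set $H\supseteq H_1$, Lemma \ref{exist} and closure under minima show that $Q(H)$ has a least integer point $x=(a,b)$. Colour each node $v$ of a short path by $b(v)$. For each full path and each $c\in\{1,\dots,k\}$, give colour $c$ to the first node of the path with $b\geq c$.

Every node $v$ of colour $c$ has $a(v)=c-1$ and $b(v)=c$. Hence no node gets two colours, and no edge of $H$ is monochromatic. If an edge $uv$ induced by $V-U$ is not in $K_0$, then $K_0$ includes a path from $v$ to $u$, so $b(v)<b(u)$. Each path $P$ receives $\min\{|P|,k\}$ different colours. Thus we are done unless there is a monochromatic edge, and such an edge must join two different full paths.

We construct admissible sets $H_1\subset H_2\subset\cdots$ with least integer points $x^1\leq x^2\leq\cdots$. If the colouring defined by $x^i$ has monochromatic edges, choose one, $u_iv_i$, whose colour $c_i$ is largest. Put $H_{i+1}:=H_i+u_iv_i$. We prove by induction that $H_{i+1}$ is admissible and that $c_{i+1}\leq c_i$ whenever $c_{i+1}$ is defined. Since the sets cannot grow for ever, this proves the theorem.

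Suppose that $H_{i+1}$ includes a di-circuit. It contains $u_iv_i$ and lies in $U$. Going backwards from $u_i$ along the circuit, let $u_hv_h$ be the first edge that is not in $A_\PP$. Then $v_h$ is on the path of $u_i$, and it equals or precedes $u_i$. In particular, $h<i$. In the potential $x^i$ we have
\[ a(v_h)\geq b(u_h)\geq c_h\geq c_i. \]
This contradicts the fact that $u_i$ is the first node of its path with $b\geq c_i$. Hence $H_{i+1}$ is admissible.

Write $c:=c_i$, and define $y$ componentwise by
\[
y:=x^i\ \hbox{ on }Y,\qquad y:=\max\{x^i,\min\{x^{i+1},c\}\}\ \hbox{ on }U,\qquad y:=x^{i+1}\ \hbox{ on }Z.
\]
Then $x^i\leq y\leq x^{i+1}$. The operations defining $y$ preserve (P1)--(P3) and the inequalities of the edges of $H_i$ inside $U$. The inequality of an edge with tail in $Y$ follows from $y\geq x^i$. The inequality of an edge with head in $Z$ follows from $y\leq x^{i+1}$. Finally, in $y$ both $b(u_i)$ and $a(v_i)$ equal $c$. Therefore $y\in Q(H_{i+1})$, and minimality gives $y=x^{i+1}$.

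It follows that $x^{i+1}\leq\max\{x^i,c\}$ on $U$. So the nodes of the full paths with colours greater than $c$ are the same for $x^i$ and $x^{i+1}$. By the choice of $c$, no monochromatic edge joins two of them, and thus $c_{i+1}\leq c_i$. $\bullet$

\begin{COR}
A $k$-optimal partition without an orthogonal partial $k$-colouring has an edge from a full path to a short path, an edge from a short path to a full path, and a cyclic edge between two different long paths. $\bullet$
\end{COR}

\section{Link to the dual conjecture}

For $1\leq j\leq|V|$, a {\bf $j$-pack} is a family of $j$ disjoint paths. It is {\bf optimal} if it covers as many nodes as possible. Aharoni, Hartman and Hoffman \cite{AHH} asked whether, for every optimal $j$-pack, $V$ can be partitioned into stable sets so that each set $S$ meets $\min\{|S|,j\}$ paths of the pack. They proved this for acyclic digraphs. The case $j=1$ is the Gallai--Roy theorem. The following result contains both cases. Pivots of a pack are defined as before, with every path of the pack regarded as long.

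\begin{THM}
Let $\PP$ be an optimal $j$-pack without pivots. Then $V$ can be partitioned into stable sets so that each set $S$ meets $\min\{|S|,j\}$ paths of $\PP$. In particular, this holds if no cyclic edge joins two paths of $\PP$.
\end{THM}

\Proof Regard the paths of $\PP$ as full and long, and the uncovered nodes as short paths of one node. In (P1)--(P3), replace $k$ by an additional real variable $\kappa\geq 0$. Then (P1) and (P3) imply $\kappa\leq|V|$, so the sets $Q(H)$ are again compact and convex.

To obtain Lemma \ref{exist} in this setting, split $\varrho$ into a source $s$ and a sink $t$. Give the edges $sv'$ and $v''t$ cost 0, and add an edge $ts$ of capacity $j$ and cost 0. The cost of an integer circulation is now minus the number of nodes covered by the corresponding paths. A family of fewer than $j$ paths can be turned into a $j$-pack by splitting or adding paths, so $\PP$ defines a circulation of minimum cost. Normalize so that $\pi(s)=0$, and put $\kappa:=-\pi(t)$. The residual edge $st$ gives $\kappa\geq 0$, and the other conditions follow as before.

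Claim \ref{int} holds with $\kappa$ in place of $k$. The proof of Theorem \ref{main} therefore applies and yields a potential in which adjacent nodes have disjoint intervals. For each integer $i$ with $0\leq i<\kappa$, the set $S_i:=\{v:i\in I(v)\}$ is stable and meets all $j$ paths. These sets are disjoint and contain every uncovered node. Each remaining node lies on a path of $\PP$, and we let it form a class by itself. $\bullet$

\end{document}
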